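\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof} }%
{\hfill $\Box$ \end{trivlist}}
\newenvironment{dfn}{\begin{trivlist}\item[]{\bf Definition}\em }%
{\end{trivlist}}
\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remarks} }%
{\end{trivlist}}

\newcommand{\Td}{\mathrm{Td}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\db}{\bar{\partial}}

\begin{document}

\title{\bf The Hitchin-Sawon formula via Euler's product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the formula of Hitchin and Sawon for the
$L^2$-norm of the curvature of an irreducible compact hyperk\"ahler
manifold. We write the square root of the Todd form as an infinite
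product of determinants and contract it with the inverse of the
symplectic form. The result is a sum over pairs of integers whose
terms cancel in threes. No graph homology, knot theory, or Bernoulli
numbers are needed.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

In this article we give a new proof of the following formula of
Hitchin and Sawon (\cite{hs01} and \cite[Theorem 15]{sawon99}). If $X$
is an irreducible compact hyperk\"ahler manifold of real dimension
$4k$, with curvature $K$, then
$$\frac{1}{(192\pi^2k)^k}\,\frac{\|K\|^{2k}}{\vol(X)^{k-1}}
=\int_X\Td^{1/2}(X).$$
We also prove the more general statement behind it
\cite[Theorem 10]{sawon99}, that the Rozansky-Witten invariant
$b_{\Theta^k}(X)$ equals $48^kk!\int_X\Td^{1/2}(X)$ whether or not $X$
is irreducible.

The original proof translates both sides into graph homology and then
applies the Wheeling Theorem of Bar-Natan, Le, and
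Thurston~\cite{blt03}. The simplest later proof that we know of is due
to Britze and Nieper~\cite{bn01} (see also~\cite{nieper03}). They saw
that one consequence of wheeling suffices, namely that the wheels
element is an eigenvector of the operator which glues two legs, and
they proved this without knot theory. Their argument in~\cite{bn01}
maps the span of the double wheel graphs to a space of polynomials
using the $\mathfrak{gl}(N)$ weight system, shows that this map is
injective by results of Chmutov-Duzhin and Dasbach, and verifies an
identity for Bernoulli numbers in the image. The Rozansky-Witten
construction then carries the result over to $X$. There it says that
contraction with the inverse of the symplectic form multiplies
$\Td^{1/2}(X)$ by a class of type $(0,2)$; see
Nieper-Wi{\ss}kirchen~\cite{nieper02} and Jiang~\cite{jiang20}.

We shall prove this last statement (Proposition~\ref{eigen}) directly
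on $X$. The idea is to expand $\Td^{1/2}$ by Euler's product for
$\sinh$ instead of by its Taylor series. The only functions of the
curvature to be differentiated are then a determinant and an inverse
matrix, and contracting the product gives a sum of forms $\theta(m,n)$
indexed by pairs of integers. These satisfy
$$\theta(m,n)+\theta(n,l)+\theta(l,m)=0\qquad\mbox{when }l+m+n=0$$
in Dolbeault cohomology. This relation comes from a single contraction
of the Ricci identity, and it takes the place of the weight system,
the injectivity result, and the Bernoulli identity. Since no graphs
occur, there is also nothing to translate and there are no
orientations to compare.

Section 1 fixes notation and recalls the Ricci identity. Section 2
sets up the product, Section 3 proves the cancellation, and Section 4
integrates the result.

\begin{rmk}
The reduction to an eigenvector equation is that of Britze and Nieper,
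and Lemma~\ref{second} is the counterpart of the first step of their
calculation. Lemma~\ref{ricci} is the identity which underlies the IHX
relation in the work of Rozansky and Witten~\cite{rw97} and
Kapranov~\cite{kapranov99}; we include its proof. Summing a three-term
partial fraction identity over the integers is Eisenstein's way of
deriving trigonometric addition formulae (see
Weil~\cite[Chapter II]{weil76}). What appears to be new is its use, in
matrix form, for the curvature.

Apart from basic K\"ahler geometry and Euler's product we quote only
two classical facts, both stated in Subsection 4.2. The original proof
uses them too.
\end{rmk}

\section{Definitions and basic identities}

\subsection{The symplectic form}

Let $X$ be a compact hyperk\"ahler manifold of real dimension $4k$,
with complex structures $I_1$, $I_2$, $I_3$ and K\"ahler forms
$\omega_1$, $\omega_2$, $\omega_3$. It is {\em irreducible\/} if its
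holonomy is all of $\mathrm{Sp}(k)$. We work with $I_1$, and write the
parallel holomorphic symplectic form in local holomorphic coordinates
as
$$\omega=\omega_2+i\omega_3=\tfrac12\,\omega_{ab}\,dz^a\,dz^b.$$
Repeated tensor indices are summed, products of forms are wedge
products, and $(\omega^{ab})$ is the inverse of the matrix
$(\omega_{ab})$.

Interior product with $\partial/\partial z^a$ is an odd derivation
$\iota_a$, which anticommutes with $\db$ and kills forms of type
$(0,q)$. So the globally defined operator
$$\Lambda=\tfrac12\,\omega^{ab}\iota_a\iota_b:
\Omega^{p,q}(X)\rightarrow\Omega^{p-2,q}(X)$$
acts on Dolbeault cohomology and commutes with multiplication by forms
of type $(0,q)$. If $\alpha$ has type $(2j,q)$ then
\begin{equation}
\frac{\omega^{k-j}}{(k-j)!}\,\alpha
=\frac{\omega^k}{k!}\,\frac{\Lambda^j\alpha}{j!}.
\label{linear}
\end{equation}
To see this, choose coordinates at a point so that
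$\omega=e_1+\ldots+e_k$ with $e_t=dz^{2t-1}dz^{2t}$. Then
$\Lambda=\sum_t\iota_{2t}\iota_{2t-1}$. Both sides equal
$e_1\cdots e_k$ when $\alpha$ is a product of $j$ distinct $e_t$, and
both vanish on the other monomials of degree $2j$ in the $dz^a$.

\subsection{The curvature}

Let $K\in\Omega^{1,1}(X,\mathrm{End}\,T)$ be the curvature of the
Levi-Civita connection on the holomorphic tangent bundle, and put
$A=K/4\pi^2$. Define $(1,1)$-forms $A_{pq}$ and $(0,1)$-forms
$\Phi_{apq}$ by
$$A_{pq}=\omega_{pc}A^c{}_q,\qquad\Phi_{apq}=\iota_aA_{pq}.$$
As $\omega$ is parallel, $A_{pq}$ is symmetric. The first Bianchi
identity makes $\Phi_{apq}$ symmetric in $a$ and $q$, and hence in all
three indices. The second Bianchi identity gives $\db A=0$ and
$\db\Phi=0$.

For tensor-valued forms we write $\alpha\equiv\beta$ if $\alpha-\beta$
is $\db$-exact on $X$. This relation is preserved by contracting
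indices and by multiplying by $\db$-closed tensor-valued forms. It is
also preserved by $\iota_p$, with $p$ regarded as a new tensor index.

\begin{lem}
\label{ricci}
We have
\begin{align}
A^c{}_a\Phi_{cpq}+A^c{}_p\Phi_{acq}+A^c{}_q\Phi_{apc}
&\equiv 0,\label{inv}\\
\omega^{ab}\left(\Phi_{apq}\Phi_{brs}+\Phi_{apr}\Phi_{bqs}
+\Phi_{aps}\Phi_{bqr}\right)&\equiv 0.\label{jacobi}
\end{align}
\end{lem}
\begin{prf}
Let $d_\nabla=\partial_\nabla+\db$ be the covariant exterior
derivative. By the Ricci identity $d_\nabla^2\Phi$ is the curvature
acting on the three indices of $\Phi$, which is $-4\pi^2$ times the
left hand side of~(\ref{inv}). Since the curvature has type $(1,1)$
and $\db\Phi=0$, we also have
$d_\nabla^2\Phi=\db\partial_\nabla\Phi$. This proves~(\ref{inv}). To
get~(\ref{jacobi}), write~(\ref{inv}) with free indices $q,r,s$ and
apply $\iota_p$, using $\iota_pA^b{}_q=-\omega^{ab}\Phi_{apq}$.
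\end{prf}

\section{Characteristic forms}

\subsection{Euler's product}

The entries of $A$ commute and are nilpotent. So power series in $A$
terminate, and the usual rules for differentiating determinants and
inverses apply.

Since $c_1(X)=0$, the class $\Td^{1/2}(X)$ is the product over the
$2k$ Chern roots $x$ of
$$\left(\frac{x/2}{\sinh(x/2)}\right)^{1/2}
=\prod_{n=1}^{\infty}\left(1+\frac{x^2}{4\pi^2n^2}\right)^{-1/2}.$$
It begins $1+c_2/24+\ldots$. Chern-Weil theory replaces $x$ by
$iK/2\pi=2\pi iA$, and so $x^2/4\pi^2$ by $-A^2$. The first $N$
factors therefore give the closed form
$$Q_N=\prod_{0<|n|\leq N}\det\left(1+\frac{A}{n}\right)^{-1/2}
=\exp\left(\sum_{t=1}^{k}\frac{\Tr A^{2t}}{2t}
\sum_{n=1}^N\frac{1}{n^{2t}}\right).$$
As $N\rightarrow\infty$ the class $[Q_N]$ converges to $\Td^{1/2}(X)$
in the finite-dimensional algebra
$\bigoplus_{p,q}\mathrm{H}^{p,q}_{\db}(X)$.

\subsection{Resolvents}

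For a non-zero integer $n$, let $(G_n^{pq})$ be the inverse of the
matrix $(n\omega_{pq}+A_{pq})$. It is the $\db$-closed tensor-valued
form
\begin{equation}
G_n^{pq}=\sum_{u=0}^{2k}\frac{(-1)^u}{n^{u+1}}\,(A^u)^p{}_c\,\omega^{cq}.
\label{series}
\end{equation}
Transposing $(n\omega_{pq}+A_{pq})$ changes $n$ to $-n$. From this and
the definition we get
\begin{equation}
G_n^{pq}=G_{-n}^{qp},\qquad A^c{}_pG_n^{pq}=\omega^{cq}-nG_n^{cq}.
\label{resolvent}
\end{equation}
The derivatives of the determinant and of the inverse are
\begin{equation}
\iota_b\log\det\left(1+\frac{A}{n}\right)=G_n^{rs}\Phi_{brs},\qquad
\iota_aG_n^{rs}=-G_n^{rp}\,\Phi_{apq}\,G_n^{qs}.
\label{derivs}
\end{equation}

\begin{dfn}
For non-zero integers $m$ and $n$, let
$$\theta(m,n)=\omega^{ab}\,G_m^{pr}\,G_n^{qs}\,\Phi_{apq}\Phi_{brs}.$$
\end{dfn}
This is a $\db$-closed form of mixed degree. Because $\Phi$ is
symmetric, it does not matter which of the three pairs of indices is
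contracted with which of $\omega^{-1}$, $G_m$, and $G_n$. In
particular $\theta(m,n)=\theta(n,m)$.

\section{Relations in Dolbeault cohomology}

\subsection{Two identities}

In this section the summation variables $l$, $m$, and $n$ run over the
non-zero integers between $-N$ and $N$.

\begin{lem}
\label{second}
The forms $Q_N$ satisfy
$$Q_N^{-1}\Lambda Q_N\equiv-\frac14\sum_{m+n\neq0}\theta(m,n).$$
\end{lem}
\begin{prf}
Put $S^{rs}=\sum_nG_n^{rs}$, which is symmetric by~(\ref{resolvent}),
and $\sigma_b=S^{rs}\Phi_{brs}$. By~(\ref{derivs})
and~(\ref{resolvent})
$$\iota_bQ_N=-\tfrac12\,Q_N\sigma_b,\qquad
\iota_a\sigma_b=-\sum_nG_{-n}^{pr}G_n^{qs}\Phi_{apq}\Phi_{brs}.$$
Hence $\iota_a\iota_bQ_N=Q_N(\frac14\sigma_a\sigma_b
-\frac12\iota_a\sigma_b)$, and
$$Q_N^{-1}\Lambda Q_N
=\frac18\,\omega^{ab}\sigma_a\sigma_b+\frac14\sum_n\theta(-n,n).$$
Now contract~(\ref{jacobi}) with $S^{pr}S^{qs}$. The first term gives
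$\sum_{m,n}\theta(m,n)$, and so does the third because
$S^{qs}=S^{sq}$. The second gives $\omega^{ab}\sigma_a\sigma_b$. Thus
$\omega^{ab}\sigma_a\sigma_b\equiv-2\sum_{m,n}\theta(m,n)$, and the
lemma follows.
\end{prf}

\begin{lem}
\label{three}
If $l$, $m$, and $n$ are non-zero integers with $l+m+n=0$, then
$$\theta(m,n)+\theta(n,l)+\theta(l,m)\equiv0.$$
\end{lem}
\begin{prf}
Multiply~(\ref{inv}) on the right by
$G_l^{ab}G_m^{pr}G_n^{qs}\Phi_{brs}$ and use~(\ref{resolvent}) in each
of the three terms. We obtain
$$\theta(m,n)+\theta(n,l)+\theta(l,m)
-(l+m+n)\,G_l^{ab}G_m^{pr}G_n^{qs}\Phi_{apq}\Phi_{brs}\equiv0,$$
and the last term is zero.
\end{prf}

\subsection{The cancellation}

Sum Lemma~\ref{three} over all triples $(l,m,n)$ in our range with
$l+m+n=0$. This set of triples is invariant under cyclic permutation,
so the three terms contribute equally, and
$$\sum_{0<|m+n|\leq N}\theta(m,n)\equiv0.$$
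All that is left of the sum in Lemma~\ref{second} is two corners of
the square:
\begin{equation}
Q_N^{-1}\Lambda Q_N\equiv-\frac14\sum_{|m+n|>N}\theta(m,n).
\label{corners}
\end{equation}

\begin{prp}
\label{eigen}
In the Dolbeault cohomology of any compact hyperk\"ahler manifold $X$
we have
$$\Lambda\,\Td^{1/2}(X)=\frac{\Lambda c_2}{24}\;\Td^{1/2}(X).$$
\end{prp}
\begin{prf}
By~(\ref{series}) we can write $\theta(m,n)$ as a finite sum
$\sum_{u,v\geq0}m^{-u-1}n^{-v-1}\theta_{uv}$, where $\theta_{uv}$ is a
$\db$-closed form of type $(u+v,u+v+2)$ which does not depend on $m$,
$n$, or $N$. In~(\ref{corners}) the integers $m$ and $n$ have the same
sign. For each $m>0$ there are $m$ values of $n$, all at least
$N+1-m$. So if $u\geq1$, and by symmetry if $v\geq1$,
$$\sum_{|m+n|>N}\frac{1}{|m|^{u+1}|n|^{v+1}}
\leq2\sum_{m=1}^N\frac{1}{m(N+1-m)}
=\frac{4}{N+1}\sum_{m=1}^N\frac1m,$$
which tends to zero. Now take cohomology classes in~(\ref{corners})
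and let $N\rightarrow\infty$. The left hand side converges to
$\lambda=\Td^{-1/2}(X)\,\Lambda\Td^{1/2}(X)$. On the right, every
component except that of type $(0,2)$ tends to zero. So $\lambda$ has
type $(0,2)$, and comparing components of this type in
$\Lambda\Td^{1/2}(X)=\lambda\,\Td^{1/2}(X)$ gives
$\lambda=\Lambda c_2/24$.
\end{prf}

\section{Consequences for characteristic numbers}

\subsection{The invariant $b_{\Theta^k}$}

The operator $\Lambda$ commutes with multiplication by the
$(0,2)$-class $\Lambda c_2$. Applying Proposition~\ref{eigen} $k$
times therefore gives
$$\Lambda^k\,\Td^{1/2}(X)=(\Lambda c_2/24)^k\,\Td^{1/2}(X).$$
The $(0,2k)$ part of this equation says that $\Lambda^k$ takes the top
component of $\Td^{1/2}(X)$ to $(\Lambda c_2/24)^k$.
By~(\ref{linear}) with $j=k$,
\begin{equation}
\int_X\Td^{1/2}(X)=\frac{1}{24^k(k!)^2}\int_X(\Lambda c_2)^k\omega^k.
\label{integral}
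\end{equation}

Up to a factor, the integral on the right is the definition of
$b_{\Theta^k}(X)$. Indeed the $(0,2)$-form $\Theta$ attached to the
theta graph is the contraction of $\Tr K^2$ with the dual symplectic
form. In the normalization of~\cite{hs01,sawon99}, where $\omega$ is
written without our factor $\frac12$,
$$\Theta=2\Lambda\Tr K^2\qquad\mbox{and}\qquad
b_{\Theta^k}(X)=\frac{1}{(8\pi^2)^kk!}\int_X\Theta^k\omega^k.$$
As $[\Tr K^2]=8\pi^2c_2$, we can restate~(\ref{integral}) as follows.

\begin{thm}
Every compact hyperk\"ahler manifold $X$ of real dimension $4k$
satisfies
$$b_{\Theta^k}(X)=48^kk!\int_X\Td^{1/2}(X).$$
\end{thm}

\subsection{The norm of the curvature}

The remaining step is the same as in~\cite{hs01}. It uses two
classical facts.
\begin{itemize}
\item If $X$ is irreducible then $\mathrm{H}^{0,2}_{\db}(X)$ is
spanned by $[\bar{\omega}]$ (Beauville~\cite{beauville83}).
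\item On a compact Ricci-flat K\"ahler manifold of complex dimension
$d\geq2$, with K\"ahler form $\kappa$,
$$\|K\|^2=\frac{8\pi^2}{(d-2)!}\int c_2\,\kappa^{d-2}$$
(Besse~\cite[Chapter 2]{besse87}). Here, as in~\cite{hs01,sawon99},
$\|K\|$ is the $L^2$-norm of the Riemann curvature regarded as an
endomorphism of the two-forms.
\end{itemize}
Suppose that $X$ is irreducible, and write
$\Lambda c_2=\beta[\bar{\omega}]$. We compute the volume and the norm
with the K\"ahler form $\omega_2=(\omega+\bar{\omega})/2$ of $I_2$,
noting that $c_2=-p_1/2$ is the same class for $I_1$ and $I_2$. For
reasons of type, only the middle term of each binomial expansion
contributes. Thus
$$\vol(X)=\int_X\frac{\omega_2^{2k}}{(2k)!}
=\frac{1}{4^k(k!)^2}\int_X\omega^k\bar{\omega}^k.$$
Equation~(\ref{linear}) with $j=1$ gives
$c_2[\omega^{k-1}]=\frac{\beta}{k}[\omega^k\bar{\omega}]$, so
$$\|K\|^2=\frac{8\pi^2}{4^{k-1}((k-1)!)^2}
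\int_Xc_2\,\omega^{k-1}\bar{\omega}^{k-1}=32\pi^2k\beta\vol(X).$$
Finally, (\ref{integral}) becomes
$\int_X\Td^{1/2}(X)=(\beta/6)^k\vol(X)$. Eliminating $\beta$ proves
the formula of Hitchin and Sawon.

\begin{thm}
Every irreducible compact hyperk\"ahler manifold $X$ of real dimension
$4k$ satisfies
$$\frac{1}{(192\pi^2k)^k}\,\frac{\|K\|^{2k}}{\vol(X)^{k-1}}
=\int_X\Td^{1/2}(X).$$
\end{thm}

\begin{thebibliography}{99}

\bibitem{blt03}
D.~Bar-Natan, T.~T.~Q.~Le, and D.~Thurston, \emph{Two applications of
elementary knot theory to Lie algebras and Vassiliev invariants},
Geom. Topol. \textbf{7} (2003), 1--31.

\bibitem{beauville83}
A.~Beauville, \emph{Vari\'et\'es k\"ahleriennes dont la premi\`ere
classe de Chern est nulle}, J. Differential Geom. \textbf{18} (1983),
755--782.

\bibitem{besse87}
A.~L.~Besse, \emph{Einstein manifolds}, Springer-Verlag, 1987.

\bibitem{bn01}
M.~Britze and M.~A.~Nieper, \emph{Hirzebruch-Riemann-Roch formulae on
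irreducible symplectic K\"ahler manifolds}, preprint
arXiv:math/0101062 (2001).

\bibitem{hs01}
N.~Hitchin and J.~Sawon, \emph{Curvature and characteristic numbers of
hyper-K\"ahler manifolds}, Duke Math. J. \textbf{106} (2001),
599--615.

\bibitem{jiang20}
C.~Jiang, \emph{Positivity of Riemann-Roch polynomials and Todd
classes of hyperk\"ahler manifolds}, arXiv:2008.04685 (2020).

\bibitem{kapranov99}
M.~Kapranov, \emph{Rozansky-Witten invariants via Atiyah classes},
Compositio Math. \textbf{115} (1999), 71--113.

\bibitem{nieper03}
M.~A.~Nieper, \emph{Hirzebruch-Riemann-Roch formulae on irreducible
symplectic K\"ahler manifolds}, J. Algebraic Geom. \textbf{12} (2003),
715--739.

\bibitem{nieper02}
M.~A.~Nieper-Wi{\ss}kirchen, \emph{Characteristic classes and
Rozansky-Witten invariants of compact hyperk\"ahler manifolds}, PhD
thesis, Universit\"at zu K\"oln, 2002.

\bibitem{rw97}
L.~Rozansky and E.~Witten, \emph{Hyper-K\"ahler geometry and
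invariants of three-manifolds}, Selecta Math. \textbf{3} (1997),
401--458.

\bibitem{sawon99}
J.~Sawon, \emph{Rozansky-Witten invariants of hyperk\"ahler
manifolds}, PhD thesis, University of Cambridge, 1999,
arXiv:math/0404360.

\bibitem{weil76}
A.~Weil, \emph{Elliptic functions according to Eisenstein and
Kronecker}, Springer-Verlag, 1976.

\end{thebibliography}

\end{document}
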